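\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\brk}{\underline{\mathbf{rk}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VSPb}{\underline{\mathrm{VSP}}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Slip}{\mathrm{Slip}}
\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\io}{\iota_1^\#}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}

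\title[A criterion for border Comon's conjecture]{A short proof of the Ma\'ndziuk--Ventura criterion for border Comon's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\emph{Border Comon's conjecture} predicts that a symmetric tensor in $(\CC^n)^{\otimes d}$ has the same border rank as its associated polynomial. Ma\'ndziuk and Ventura expressed this equality in terms of border varieties of sums of powers. We give a short direct proof of their criterion, under weaker hypotheses, by taking limits of ideals of points on the diagonal. We also derive their results in minimal border rank from one dimension count, which extends their range $n\leq d+1$ to $n\leq 3d-1$.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric tensor $F\in(\CC^n)^{\otimes d}$ can be approximated by sums of decomposable tensors, and its polynomial $p_F$ can be approximated by sums of $d$-th powers. The least numbers of summands needed are the border rank $\brk(F)$ and the symmetric border rank $\brk_S(p_F)$. Clearly $\brk(F)\leq\brk_S(p_F)$.

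\begin{conj}[{\bf Border Comon's conjecture}]\label{conj}
Every symmetric tensor $F$ satisfies $\brk(F)=\brk_S(p_F)$.
\end{conj}

Buczy\'nski, Ginensky, and Landsberg \cite{BGL13} settled the case where $d$ is large compared with the border rank. Later, Buczy\'nska and Buczy\'nski \cite{BB21} encoded approximate decompositions by limits of ideals of points. These ideals form the \emph{border varieties of sums of powers} $\VSPb$. The main theorem of Ma\'ndziuk and Ventura \cite[Theorem~5.3]{MV24} says which ideals of $\VSPb(F,r)$ certify Conjecture~\ref{conj} for $F$. They went on to prove the conjecture for three families of tensors of minimal border rank.

\subsection{Results}
Our purpose is to simplify the proof of their theorem. In the statement, $\Delta^\#$ is restriction to the diagonal of $X=(\PP^{n-1})^{\times d}$, the ideal $I_R$ is generated by the $2\times2$ minors of the matrix of coordinates on $X$, and $\io$ retains only the coordinates of the first factor; see \S\ref{sec:prelim}.

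\begin{theo*}[Theorem \ref{thm:main}]
Let $0\neq F\in(\CC^n)^{\otimes d}$ be symmetric, of border rank $r\leq\binom{n+1}{2}$. Then these statements are equivalent:
\begin{enumerate}
\item[(i)] $\brk_S(p_F)=r$;
\item[(ii)] some $J\in\VSPb(F,r)$ contains $I_R$ and satisfies $\Delta^\#(J_\bu)=\Delta^\#(J_\bv)$ whenever $\bu,\bv\in\NN^d$ and $|\bu|=|\bv|$;
\item[(iii)] some $J\in\VSPb(F,r)$ satisfies $\Delta^\#(J_{(d,0,\ldots,0)})\subseteq\Delta^\#(J_\one)$.
\end{enumerate}
For every $J$ as in \textup{(ii)} or \textup{(iii)}, one has $\io(J)\in\VSPb(p_F,r)$.
\end{theo*}

This is \cite[Theorem~5.3]{MV24} without the assumptions that $F$ is concise and $r\geq n$. Proposition~\ref{prop:range} adds that (i) and (iii) are equivalent for every $r$, while (ii) forces $r\leq\binom{n+1}{2}$. In particular, the bound $\binom{n+2}{2}$ printed in the introduction of \cite{MV24} must be read as $\binom{n+1}{2}$, as in the body of that paper; see Remark~\ref{rem:sextic}.

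\medskip
\noindent{\bf Outline of the proof of Theorem~\ref{thm:main}.}
A symmetric approximation of $F$ is a sequence of $r$-tuples of points on the diagonal of $X$. Their ideals have the two properties in (ii), and so does any limit of these ideals. Conversely, $J_{(d,0,\ldots,0)}$ sees only the first coordinates of the points. It therefore cuts out a limit of spans of $r$ powers, and (iii) places $p_F$ in that limit.

The proof in \cite{MV24} passes through nine auxiliary statements (Lemmas 3.2, 3.3, 3.5, 3.6, Propositions 4.1, 4.4--4.6, and Theorem 4.7). They compute and split off the kernel of $\Delta^\#$ in each multidegree, build a desymmetrizing morphism $\Upsilon$, and show that it preserves radical, saturated, and apolar ideals. That proof also invokes the border apolarity theorem \cite[Theorem~3.15]{BB21} and a projection theorem \cite[Corollary~2.7]{Man23}. The argument below quotes none of these results and needs one short lemma. Apart from textbook facts, its only input is the projective multigraded Hilbert scheme in which $\VSPb$ is defined.

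The technique of passing to limits of ideals of points is due to \cite{BB21}, where it yields border apolarity. The limit obtained here is the ideal $\Upsilon(I)$ of \cite{MV24}, which is already described there as a preimage. A general theory of such preimage maps is given in \cite[Proposition~2.1]{Man23}. Working with the points themselves makes that theory unnecessary.

\medskip
The applications in \cite{MV24} also admit a common proof.

\begin{theo*}[Theorem \ref{thm:minimal}]
Let $d\geq3$ and let $F\in(\CC^n)^{\otimes d}$ be concise and symmetric, with $\brk(F)=n$. Then $\brk_S(p_F)=n$ if $\Ann(F)$ has $n-1$ minimal generators of degree $\one$, or if $F$ is tame, or if $n\leq3d-1$.
\end{theo*}

The first case contains \cite[Theorem~5.13]{MV24} and uses only one of the three conditions defining the \emph{sharp} tensors treated there. The second is \cite[Corollary~5.5]{MV24}. The third enlarges the ranges $n\leq d+1$ and, for cubics, $n\leq5$ \cite[Corollary~5.4, Proposition~5.14]{MV24}.

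In each case the reason is that Harrison's \emph{center} of $F$ \cite{Har75} has dimension at most $n$. O'Ryan and Shapiro \cite{OS03} proved this inequality for $n\leq5$ and conjectured it in general, and Saxena \cite{Sax} gave counterexamples. The relation between centers, also called centroids or $111$-algebras, and generators of apolar ideals is known; see \cite{BBKT15,JLP24,CFJ25}.

\medskip
\noindent{\bf Organization of the paper.}
Definitions are recalled in \S\ref{sec:prelim}. Theorem~\ref{thm:main} is proved in \S\ref{sec:diagonal}. Minimal border rank is the subject of \S\ref{sec:center}, on which the main proof does not depend.

\section{Preliminaries}\label{sec:prelim}

We assume $n,d\geq2$, the other cases being trivial. Let $X=(\PP^{n-1})^{\times d}$. The coordinate rings of $X$ and $\PP^{n-1}$ are
\[
S=\CC[\alpha_{i,j}\mid 1\leq i\leq d,\ 1\leq j\leq n]
\quad\text{and}\quad
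S^{sym}=\CC[\beta_1,\ldots,\beta_n],
\]
with $\deg\alpha_{i,j}=\be_i\in\ZZ^d$ and $\deg\beta_j=1$. Multidegrees $\bu$ range over $\NN^d$, where $0\in\NN$. We write $|\bu|=\sum_iu_i$ and $\one=(1,\ldots,1)$.

A tensor $F\in(\CC^n)^{\otimes d}$ is a polynomial $\sum F_{j_1\ldots j_d}x_{1,j_1}\cdots x_{d,j_d}$. If $F$ is symmetric, then $p_F=\sum F_{j_1\ldots j_d}y_{j_1}\cdots y_{j_d}$. The rings $S$ and $S^{sym}$ act through $\alpha_{i,j}=\partial/\partial x_{i,j}$ and $\beta_j=\partial/\partial y_j$. We denote the actions by $\circ$ and the annihilators by $\Ann$. For a homogeneous ideal $J$ and a form $G$ of degree $\bv$, in either setting,
\begin{equation}\label{eq:top}
J\subseteq\Ann(G)\iff J_\bv\circ G=0.
\end{equation}
Indeed, if $J_\bv\circ G=0$ and $\theta\in J_\bu$, then $\theta\circ G$ is killed by all operators of its own degree $\bv-\bu$, so it is zero.

\begin{definition}[{\bf Border ranks}]
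The \emph{border rank} $\brk(F)$ is the least $r$ such that $F$ is a limit of sums of $r$ tensors $z_1\otimes\cdots\otimes z_d$. The \emph{symmetric border rank} $\brk_S(p_F)$ is defined likewise with tensors $z^{\otimes d}$, that is, with powers $z^d$ of linear forms. The loci where these ranks are at most $r$ are Zariski closed cones.
\end{definition}

Let $Y$ be $X$ or $\PP^{n-1}$, with coordinate ring $T$, and put $h_{r,Y}(\bu)=\min\{r,\dim T_\bu\}$. The saturated ideal $I_Z$ of a finite subscheme $Z\subset Y$ is spanned by the homogeneous forms vanishing on $Z$. Call a set $Z$ of $r$ points \emph{generic} if $T/I_Z$ has Hilbert function $h_{r,Y}$. In each degree this is a nonempty Zariski open condition, as one sees by choosing the points one at a time. By Baire's theorem, generic tuples are dense in $Y^r$ for the Euclidean topology.

The \emph{multigraded Hilbert scheme} represents families of homogeneous ideals of $T$ whose quotient is locally free of rank $h_{r,Y}(\bu)$ in each degree $\bu$. In particular, each map $J\mapsto J_\bu$ is a morphism from it to a Grassmannian. It is a projective scheme \cite[Theorem~1.1, Corollary~1.2]{HS04}.

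\begin{definition}[{\bf Border varieties of sums of powers} \cite{BB21}]
Let $\Slip_{r,Y}$ be the Zariski closure, in this scheme, of the ideals of generic sets of $r$ points. Put
\begin{align*}
\VSPb(F,r)&=\{J\in\Slip_{r,X}\mid J\subseteq\Ann(F)\},\\
\VSPb(p_F,r)&=\{I\in\Slip_{r,\PP^{n-1}}\mid I\subseteq\Ann(p_F)\}.
\end{align*}
\end{definition}

Limits of sequences are taken in the Euclidean topology, in which $\Slip_{r,Y}$ is compact.

\subsection{Notation}
Let $\Delta\colon\PP^{n-1}\to X$ be the diagonal and $\pi\colon X\to\PP^{n-1}$ the first projection. The ring map $\Delta^\#\colon S\to S^{sym}$ sends every $\alpha_{i,j}$ to $\beta_j$. It restricts to surjections $\Delta^\#_\bu\colon S_\bu\to S^{sym}_{|\bu|}$, which are bijective for $\bu=m\be_1$. It kills the minors $\alpha_{i,j}\alpha_{k,\ell}-\alpha_{i,\ell}\alpha_{k,j}$, and $I_R$ denotes the ideal they generate. The ring map $\io\colon S\to S^{sym}$ sends $\alpha_{1,j}$ to $\beta_j$ and the other variables to zero. Thus $\io(J)_m=\Delta^\#(J_{m\be_1})$ for homogeneous $J$.

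For $\theta\in S_\one$, $\eta\in S^{sym}_d$, and symmetric $F$, checking on monomials gives
\begin{equation}\label{eq:pair}
\begin{gathered}
\theta\circ(z_1\otimes\cdots\otimes z_d)=\theta(z_1,\ldots,z_d),\qquad
\eta\circ z^d=d!\,\eta(z),\\
\Delta^\#(\theta)\circ p_F=d!\,(\theta\circ F).
\end{gathered}
\end{equation}

\section{The diagonal and the first projection}\label{sec:diagonal}

The following lemma is all that we need of \cite[Corollary~2.7]{Man23} and of border apolarity. We prove it directly.

\begin{lemma}\label{lem:project}
The rule $J\mapsto\io(J)$ is a morphism $\Slip_{r,X}\to\Slip_{r,\PP^{n-1}}$. For $J\in\Slip_{r,X}$, every form of degree $d$ killed by $\io(J)_d$ has symmetric border rank at most $r$.
\end{lemma}

\begin{proof}
The rule only discards the graded pieces outside $\NN\be_1$, and $h_{r,X}(m\be_1)=h_{r,\PP^{n-1}}(m)$. It therefore applies to families and gives a morphism of multigraded Hilbert schemes. Both assertions are now closed conditions on $J$; for the second, recall that the subspaces contained in a closed cone form a closed subset of a Grassmannian. So we may take $J=I_Z$ with $Z$ generic. Then $\io(J)=I_{\pi(Z)}$, and the Hilbert function of this ideal shows that $\pi(Z)$ is a generic set of $r$ points. By \eqref{eq:pair}, the forms of degree $d$ killed by $(I_{\pi(Z)})_d$ are the linear combinations of the $r$ powers $z^d$ with $[z]\in\pi(Z)$.
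\end{proof}

\begin{theorem}\label{thm:main}
Let $0\neq F\in(\CC^n)^{\otimes d}$ be symmetric, of border rank $r\leq\binom{n+1}{2}$. Then these statements are equivalent:
\begin{enumerate}
\item[(i)] $\brk_S(p_F)=r$;
\item[(ii)] some $J\in\VSPb(F,r)$ contains $I_R$ and satisfies $\Delta^\#(J_\bu)=\Delta^\#(J_\bv)$ whenever $\bu,\bv\in\NN^d$ and $|\bu|=|\bv|$;
\item[(iii)] some $J\in\VSPb(F,r)$ satisfies $\Delta^\#(J_{(d,0,\ldots,0)})\subseteq\Delta^\#(J_\one)$.
\end{enumerate}
For every $J$ as in \textup{(ii)} or \textup{(iii)}, one has $\io(J)\in\VSPb(p_F,r)$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Write $F=\lim_kF_k$ with $F_k=\sum_{j=1}^rz_{k,j}^{\otimes d}$. After a small perturbation, each $Z_k=\{[z_{k,1}],\ldots,[z_{k,r}]\}$ is a generic set of $r$ points of $\PP^{n-1}$. Let $J^{(k)}=I_{\Delta(Z_k)}$. A form $\theta\in S_\bu$ vanishes on $\Delta(Z_k)$ exactly when $\Delta^\#(\theta)$ vanishes on $Z_k$, so
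\begin{equation}\label{eq:preimage}
J^{(k)}_\bu=(\Delta^\#_\bu)^{-1}\big((I_{Z_k})_{|\bu|}\big).
\end{equation}
As $\Delta^\#_\bu$ is onto, this space has codimension $\min\{r,\dim S^{sym}_{|\bu|}\}$. That number is $h_{r,X}(\bu)$: for $|\bu|\leq1$ the map $\Delta^\#_\bu$ is bijective, and for $|\bu|\geq2$ we have $r\leq\binom{n+1}{2}\leq\dim S^{sym}_{|\bu|}\leq\dim S_\bu$. Hence $\Delta(Z_k)$ is generic in $X$.

By compactness, we may assume that $J^{(k)}\to J$ in $\Slip_{r,X}$ and $I_{Z_k}\to I$ in $\Slip_{r,\PP^{n-1}}$. Since $J^{(k)}_\one$ kills $F_k$ by \eqref{eq:pair}, the limit $J_\one$ kills $F$. Thus $J\in\VSPb(F,r)$ by \eqref{eq:top}. Taking preimages under a linear surjection is a continuous map of Grassmannians, so \eqref{eq:preimage} gives $J_\bu=(\Delta^\#_\bu)^{-1}(I_{|\bu|})$. Therefore $J$ contains the generators of $I_R$, and $\Delta^\#(J_\bu)=I_{|\bu|}$ depends only on $|\bu|$.

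(ii)$\Rightarrow$(iii). Take the same $J$, with $\bu=d\be_1$ and $\bv=\one$.

(iii)$\Rightarrow$(i). The space $\io(J)_d=\Delta^\#(J_{d\be_1})$ lies in $\Delta^\#(J_\one)$, which kills $p_F$ by \eqref{eq:pair}. Lemma~\ref{lem:project} gives $\brk_S(p_F)\leq r=\brk(F)$, so equality holds. The same lemma and \eqref{eq:top} give $\io(J)\in\VSPb(p_F,r)$.
\end{proof}

This completes the proof of the criterion. We next describe what happens for larger $r$.

\begin{proposition}\label{prop:range}
If the bound on $r$ is dropped from Theorem~\ref{thm:main}, then \textup{(i)} and \textup{(iii)} remain equivalent, and the final assertion remains true. Statement \textup{(ii)} implies $r\leq\binom{n+1}{2}$.
\end{proposition}

\begin{proof}
The bound was used only in (i)$\Rightarrow$(ii). Assume (i), and choose $F_k$, $Z_k$, $J^{(k)}$ as above. Powers span the forms of degree $d$, so $r\leq\dim S^{sym}_d$. By \eqref{eq:preimage}, the $r$ points of $\Delta(Z_k)$ impose independent conditions in the two degrees $\bu=\one$ and $\bu=d\be_1$. In these degrees their ideal therefore varies continuously when the points move slightly. Choose a generic $W_k\subset X$ so close to $\Delta(Z_k)$ that $(I_{W_k})_\bu$ is within $1/k$ of $J^{(k)}_\bu$, for fixed metrics on the two Grassmannians.

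Along a subsequence, $I_{W_k}\to J\in\Slip_{r,X}$ and $I_{Z_k}\to I$. In both degrees, $J_\bu=\lim_kJ^{(k)}_\bu=(\Delta^\#_\bu)^{-1}(I_d)$. Hence $J_\one$ kills $F$ and $\Delta^\#(J_{d\be_1})=I_d=\Delta^\#(J_\one)$, which proves (iii).

Finally, $I_R$ contains $\binom n2$ independent forms of degree $\be_1+\be_2$. So (ii) implies $\min\{r,n^2\}\leq\binom{n+1}{2}<n^2$.
\end{proof}

\begin{remark}\label{rem:sextic}
Let $F=\sum_{j=1}^4z_j^{\otimes6}$ with pairwise independent $z_j\in\CC^2$. The cubes $z_j^{\otimes3}$ are independent, so the middle flattening of $F$ has rank $4$, and $\brk(F)=\brk_S(p_F)=4$. Here $n=2$ and $\binom{n+1}{2}<4\leq\binom{n+2}{2}$. Thus (i) holds and (ii) fails.
\end{remark}

\section{The center and minimal border rank}\label{sec:center}

From now on $d\geq3$. Let $M=S^{sym}_1$, and write $v^{(i)}\in S_{\be_i}$ for the copy of $v\in M$. We regard a symmetric tensor $F$ as the $d$-linear form $F(v_1,\ldots,v_d)=(v_1^{(1)}\cdots v_d^{(d)})\circ F$ on $M$. We assume that $F$ is \emph{concise}, meaning that $v\mapsto F(v,\cdot,\ldots,\cdot)$ is injective. Such an $F$ has \emph{minimal border rank} if $\brk(F)=n$. It is then \emph{tame} if $I_Z\subseteq\Ann(F)$ for a smoothable subscheme $Z\subset X$ of length $n$.

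\begin{definition}[{\bf Center} \cite{Har75}]
For $A\in\mathrm{End}(M)$, let $F_A=F(A\,\cdot,\cdot,\ldots,\cdot)$. The \emph{center} $\Cen(F)$ consists of those $A$ for which $F_A$ is symmetric. Equivalently, $A$ can be moved from any argument of $F$ to any other.
\end{definition}

By conciseness, $A\mapsto F_A$ is injective. The next proof replaces the factors of $X$ by the first factor, one at a time.

\begin{proposition}\label{prop:replace}
Suppose $\dim\Cen(F)\leq n$. If $J\subseteq\Ann(F)$ is a homogeneous ideal and $S/J$ has Hilbert function $h_{n,X}$, then $\io(J)\subseteq\Ann(p_F)$.
\end{proposition}

\begin{proof}
For a nonempty word $w=(w_1,\ldots,w_m)$ in the letters $1,\ldots,d$, let $E_w$ be the space of multilinear forms
\[
(v_1,\ldots,v_m)\longmapsto\lambda\big(v_1^{(w_1)}\cdots v_m^{(w_m)}\big),
\qquad \lambda\in\big((S/J)_{\be_{w_1}+\cdots+\be_{w_m}}\big)^*.
\]
These products span the graded piece, so $\dim E_w=n$. Since $S/J$ is a commutative ring:
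\begin{enumerate}
\item[(a)] fixing the $s$-th argument maps $E_w$ into $E_{w'}$, where $w'$ is $w$ without its $s$-th letter;
\item[(b)] if $w_s=w_t$, the forms in $E_w$ are symmetric in the arguments $s$ and $t$.
\end{enumerate}
Let $w(s)=(1,\ldots,1,s+1,\ldots,d)$, with $s$ ones. We show by induction that $F\in E_{w(s)}$. For $s=1$ this holds because $J\subseteq\Ann(F)$.

For $2\leq s\leq d$, deleting the $s$-th letter from $w(s-1)$ or from $w(s)$ gives the same word $w'$. By induction and (a), $E_{w'}$ contains the $n$-dimensional space of forms $F(v,\cdot,\ldots,\cdot)$, so it equals that space. By (a) again, every $G\in E_{w(s)}$ has the shape $F(v_1,\ldots,Av_s,\ldots,v_d)$ for a linear map $A$. Then $G$ is symmetric in the arguments other than $s$, and also in the arguments $1$ and $s$ by (b). Hence $G$ is symmetric and $G=F_A$. Thus $E_{w(s)}\subseteq\{F_A\mid A\in\Cen(F)\}$. The dimension hypothesis forces equality, so $F\in E_{w(s)}$.

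For $s=d$, this says that the functional $\theta\mapsto\io(\theta)\circ p_F$ on $S_{d\be_1}$ vanishes on $J_{d\be_1}$, by \eqref{eq:pair}. Now apply \eqref{eq:top}.
\end{proof}

We verify the hypothesis on the center in three situations.

\begin{lemma}\label{lem:sharp}
If $\Ann(F)$ has $n-1$ minimal generators of degree $\one$, then $\dim\Cen(F)\leq n$.
\end{lemma}

\begin{proof}
The hypothesis says that $N=\sum_iS_{\be_i}\Ann(F)_{\one-\be_i}$ has codimension $n$ in $S_\one$. For $A\in\Cen(F)$ we have $v^{(i)}\circ F_A=(Av)^{(i)}\circ F$, so $N$ kills $F_A$.
\end{proof}

The description of $F$ by a finite algebra in the next proof is standard; compare \cite{JLP24,FOS26}.

\begin{lemma}\label{lem:tame}
Let $Z\subset X$ be a subscheme of length $n$ with $I_Z\subseteq\Ann(F)$. Then $S/I_Z$ has Hilbert function $h_{n,X}$, the map $\pi$ embeds $Z$, and $\dim\Cen(F)\leq n$.
\end{lemma}

\begin{proof}
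Let $R=H^0(\mathcal O_Z)$. Trivializing the line bundles $\mathcal O_Z(\be_i)$ gives a ring map $\varphi\colon S\to R$ whose kernel on $S_\bu$ is $(I_Z)_\bu$. Conciseness gives $(I_Z)_{\be_i}=0$, so $\varphi(S_{\be_i})=R$ for all $i$. The first two assertions follow.

Write $F(v_1,\ldots,v_d)=\lambda\big(\varphi(v_1^{(1)})\cdots\varphi(v_d^{(d)})\big)$ with $\lambda\in R^*$, and choose $x\in M$ with $\varphi(x^{(1)})=1$. Suppose that $A\in\Cen(F)$ and $Ax=0$. Then $F(x,Av,v_3,\ldots,v_d)=0$ for all $v,v_3,\ldots,v_d$. As $d\geq3$, the functional $\lambda$ vanishes on the ideal generated by $\varphi((Av)^{(2)})$. So $F(\cdot,Av,\cdot,\ldots,\cdot)=0$, and $Av=0$. Hence $A\mapsto Ax$ embeds $\Cen(F)$ in $M$.
\end{proof}

For the third situation we use Macaulay's bound \cite[Theorem~4.2.10]{BH98}, applied to $S^{sym}/\Ann(P)$ for a space $P$ of forms of degree $e+1\geq3$. Suppose their first derivatives span a space of dimension $s=\sum_{i=j}^e\binom{k_i}{i}$, where $k_e>\cdots>k_j\geq j\geq1$. The bound states that $\dim P\leq s+\sum_{i=j}^e\binom{k_i}{i+1}$. In particular,
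\begin{equation}\label{eq:macaulay}
s<3e\ \Longrightarrow\ \dim P\leq s+2.
\end{equation}
Indeed, $s<3e\leq\binom{e+2}{e}$ forces $k_i\leq i+1$ for all $i$. The last sum then counts the indices with $k_i=i+1$. These are the largest indices, and three of them would give $s\geq(e+1)+e+(e-1)=3e$.

\begin{lemma}\label{lem:small}
If $n\leq3d-1$, then $\dim\Cen(F)\leq n$.
\end{lemma}

\begin{proof}
We first recall Harrison's reduction to a local algebra. Put $C=\Cen(F)$. For $A,B\in C$,
\[
F(ABv_1,v_2,v_3,\ldots)=F(v_1,Av_2,Bv_3,\ldots)=F(BAv_1,v_2,v_3,\ldots),
\]
so $AB=BA$. Moving $A$ and $B$ in turn to the second argument now shows that $AB\in C$. Thus $C$ is a commutative algebra. An idempotent $\varepsilon\neq0,1$ splits $F$ into a direct sum of concise forms $F'$ on $\varepsilon M$ and $F''$ on $(1-\varepsilon)M$, and $C$ embeds in $\Cen(F')\times\Cen(F'')$. By induction from the trivial case $n=1$, we may assume that $C$ is local, with maximal ideal $\mm$.

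Suppose $\dim M/\mm M\geq3$. The first derivatives of the polynomials $p_{F_A}$, for $A\in\mm$, correspond to forms $F(v,\cdot,\ldots,\cdot)$ with $v\in\mm M$. They span a space of dimension $s\leq n-3<3(d-1)$. By \eqref{eq:macaulay}, $\dim C=1+\dim\mm\leq s+3\leq n$.

Otherwise, Nakayama's lemma gives $M=Cx+Cy$ for some $x,y\in M$. Let $K=\{A\in C\mid Ax=0\}$. For $A\in K$, the functional $\lambda_A(v)=F(Av,y,\ldots,y)$ vanishes on $Cx$. We claim that $\lambda_A=0$ implies $A=0$. Consider $F_A(B_1z_1,\ldots,B_dz_d)$ with $B_i\in C$ and $z_i\in\{x,y\}$. If some $z_i$ is $x$, moving $A$ to that argument gives zero. If not, the value is $\lambda_A(B_1\cdots B_dy)=0$. So $F_A=0$, proving the claim. Consequently $\dim K\leq n-\dim Cx$, and $\dim C=\dim K+\dim Cx\leq n$.
\end{proof}

\begin{theorem}\label{thm:minimal}
Let $d\geq3$ and let $F\in(\CC^n)^{\otimes d}$ be concise and symmetric, with $\brk(F)=n$. Suppose that $\Ann(F)$ has $n-1$ minimal generators of degree $\one$, or that $F$ is tame, or that $n\leq3d-1$. Then $\io$ induces a morphism $\VSPb(F,n)\to\VSPb(p_F,n)$, and $\brk_S(p_F)=n$.

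If $F$ is tame, then $\Ann(p_F)$ contains the ideal of a smoothable subscheme of $\PP^{n-1}$ of length $n$. That is, $p_F$ has minimal symmetric smoothable rank.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:sharp}--\ref{lem:small} give $\dim\Cen(F)\leq n$. Proposition~\ref{prop:replace} and Lemma~\ref{lem:project} then give the morphism. Approximate $F$ by tensors in the spans of generic sets of $n$ points of $X$. As in the proof of Theorem~\ref{thm:main}, a subsequence of their ideals converges to some $J\in\VSPb(F,n)$. Since $\io(J)$ kills $p_F$, Lemma~\ref{lem:project} gives $\brk_S(p_F)=n$.

Let $F$ be tame, with $Z$ as in the definition. By Lemma~\ref{lem:tame} and Proposition~\ref{prop:replace}, we have $\pi(Z)\cong Z$ and $I_{\pi(Z)}=\io(I_Z)\subseteq\Ann(p_F)$. Smoothability of a finite subscheme of a smooth variety depends only on its isomorphism type \cite[Theorem~3.16]{BJ17}, so $\pi(Z)$ is smoothable.
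\end{proof}

\begin{remark}
Lemma~\ref{lem:small} fails for $n=3d$. Let $p_F=\sum_\mu t_\mu\mu$, where $\mu$ runs over the $3d-3$ monomials of degree $d-1$ in $y_1,y_2,y_3$ not divisible by $y_1y_2y_3$, and the $t_\mu$ are new variables. This is a concise form in $3d$ variables. There are $3d$ monomials of degree $d$ in $y_1,y_2,y_3$ not divisible by $y_1y_2y_3$. Their first derivatives lie in the span of those of $p_F$, so each equals $p_{F_A}$ for some $A\in\Cen(F)$. Together with the identity, they give $\dim\Cen(F)\geq3d+1$. Our argument does not decide Conjecture~\ref{conj} for tensors with $\dim\Cen(F)>n$.
\end{remark}

\begin{small}
\begin{thebibliography}{BBKT15}

\bibitem[BH98]{BH98}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[BB21]{BB21}
W.~Buczy\'nska and J.~Buczy\'nski, \emph{Apolarity, border rank, and multigraded Hilbert scheme}, Duke Math. J. \textbf{170} (2021), 3659--3702.

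\bibitem[BBKT15]{BBKT15}
W.~Buczy\'nska, J.~Buczy\'nski, J.~Kleppe, and Z.~Teitler, \emph{Apolarity and direct sum decomposability of polynomials}, Michigan Math. J. \textbf{64} (2015), 675--719.

\bibitem[BGL13]{BGL13}
J.~Buczy\'nski, A.~Ginensky, and J.~M. Landsberg, \emph{Determinantal equations for secant varieties and the Eisenbud--Koh--Stillman conjecture}, J. Lond. Math. Soc. \textbf{88} (2013), 1--24.

\bibitem[BJ17]{BJ17}
J.~Buczy\'nski and J.~Jelisiejew, \emph{Finite schemes and secant varieties over arbitrary characteristic}, Differential Geom. Appl. \textbf{55} (2017), 13--67.

\bibitem[CFJ25]{CFJ25}
S.~Canino, C.~Flavi, and J.~Jelisiejew, \emph{Detecting direct sums of tensors and their limits}, arXiv:2512.05215.

\bibitem[FOS26]{FOS26}
C.~Flavi, W.~Obcowska, and T.~Seynnaeve, \emph{Polynomials of minimal border rank}, arXiv:2606.23814.

\bibitem[HS04]{HS04}
M.~Haiman and B.~Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. \textbf{13} (2004), 725--769.

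\bibitem[Har75]{Har75}
D.~K. Harrison, \emph{A Grothendieck ring of higher degree forms}, J. Algebra \textbf{35} (1975), 123--138.

\bibitem[JLP24]{JLP24}
J.~Jelisiejew, J.~M. Landsberg, and A.~Pal, \emph{Concise tensors of minimal border rank}, Math. Ann. \textbf{388} (2024), 2473--2517.

\bibitem[Man23]{Man23}
T.~Ma\'ndziuk, \emph{Limits of ideals of points in a toric variety}, arXiv:2306.08104.

\bibitem[MV24]{MV24}
T.~Ma\'ndziuk and E.~Ventura, \emph{Symmetrization maps and minimal border rank Comon's conjecture}, arXiv:2411.05721.

\bibitem[OS03]{OS03}
M.~O'Ryan and D.~B. Shapiro, \emph{Centers of higher degree forms}, Linear Algebra Appl. \textbf{371} (2003), 301--314.

\bibitem[Sax]{Sax}
N.~Saxena, \emph{On the centers of higher degree forms}, manuscript, \url{https://www.cse.iitk.ac.in/users/nitin/papers/laa05.pdf}.

\end{thebibliography}
\end{small}

\end{document}
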